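\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Cauchy Integral, Loewner Energy\\ and M\"obius Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bounded Jordan curve. Its Loewner energy $I^L$, its M\"obius energy $M$ and the sum $S$ of the squares of its $\beta$-numbers are finite at the same time, and Bishop asked how these numbers are related. We first give an exact relation. If $s_k$ are the singular values of $T-T^*$, where $T$ is the Cauchy singular integral on $L^2(\Gamma)$, then
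$$I^L=12\sum\log(1+s_k^2),\qquad M-4=2\pi^2\sum s_k^2 .$$

We then prove, with constants that do not depend on the curve,
$$\frac{\pi^2}{6}I^L\le M-4\le C I^L\log(e+I^L),\qquad 1+S\approx 1+I^L,\qquad \|T\|\le C(1+I^L)^{1/2}.$$
The constant $\pi^2/6$, the logarithm and the exponent $1/2$ are optimal. In particular the Loewner energy is comparable, up to an additive constant, to the $\beta$-sum but not to the M\"obius energy.

\bigskip
\noindent\textbf{Keywords:} Cauchy integral, Kerzman--Stein operator, Loewner energy, M\"obius energy, $\beta$-numbers, Weil--Petersson curves

\noindent\textbf{Mathematics Subject Classification 2020:} 30E20, 30C62, 42B20, 28A75
\end{abstract}

\tableofcontents

\section{Introduction}

There are many ways of measuring how far a bounded Jordan curve $\Gamma$ is from a circle. We are concerned with three of them, which come from conformal mapping, knot theory and geometric measure theory.

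Let $\Omega_i,\Omega_e$ be the interior and exterior of $\Gamma$, and let $\varphi:\mathbb D_i\to\Omega_i$, $\psi:\mathbb D_e\to\Omega_e$ be Riemann maps with $\psi(\infty)=\infty$. The \emph{Loewner energy} of $\Gamma$ is
\begin{equation}\label{IL}
I^L(\Gamma)=\frac1\pi\iint_{\mathbb D_i}\Big|\frac{\varphi''}{\varphi'}\Big|^2dxdy+\frac1\pi\iint_{\mathbb D_e}\Big|\frac{\psi''}{\psi'}\Big|^2dxdy+4\log\Big|\frac{\varphi'(0)}{\psi'(\infty)}\Big| .
\end{equation}
It was first defined through the Loewner equation \cite{RW}. Wang \cite{Wa} identified it with the above expression, which is due to Takhtajan and Teo \cite{TT}. It does not depend on the choice of the maps, is nonnegative, and vanishes only on circles. Curves of finite Loewner energy are called \emph{Weil--Petersson curves}.

The \emph{M\"obius energy} of O'Hara \cite{OH} and Freedman--He--Wang \cite{FHW} is
$$M(\Gamma)=\iint_{\Gamma\times\Gamma}\Big(\frac1{|z-\zeta|^2}-\frac1{\ell(z,\zeta)^2}\Big)d\sigma(z)d\sigma(\zeta),$$
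where $\sigma$ is arc length and $\ell$ is the distance along $\Gamma$. It equals $4$ on circles, and we set $M=\infty$ on nonrectifiable curves.

For a dyadic square $Q$ of side $r_Q$, let $3Q$ be the open concentric square of side $3r_Q$. Jones \cite{Jo} attached to a set $E$ the numbers
$$\beta_E(Q)=r_Q^{-1}\inf_L\ \sup\{d(z,L):z\in E\cap 3Q\},$$
the infimum being over lines. We put $S(\Gamma)=\sum_Q\beta_\Gamma(Q)^2$.

Bishop \cite{Bi1}, using in part a result of Blatt \cite{Bl}, proved that $I^L$, $M$ and $S$ are simultaneously finite. He also proved that this happens exactly when $\Gamma$ is chord-arc and its unit tangent $\tau$, as a function of arc length, belongs to $H^{1/2}$. These are qualitative statements. Among the questions in the long version \cite{Bi0} of his paper, he asks for formulas relating the Loewner energy to the other quantities, in particular to $M$ and $S$. The aim of this paper is to determine how $I^L$ is related to these two. His list also contains Menger integrals and renormalized areas, which we do not treat.

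The link will be the Cauchy singular integral
$$Tf(z)=\frac1{2\pi i}\,\mathrm{P.V.}\int_\Gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta .$$
On a circle $T$ is self-adjoint in $L^2(\Gamma,d\sigma)$. In general $A=T-T^*$ is the operator of Kerzman and Stein \cite{KS}.

Our approach has two points in common with the work of Wei and Zinsmeister \cite{WZ} on the Plemelj decomposition in the spaces $H^s(\Gamma)$. They move between the curve and the disk by composing with the Riemann map and multiplying by a power of its derivative. At $s=1/2$ they use the Cauchy--Pompeiu formula to replace integrals on $\Gamma$ by area integrals of an extension, and the resulting bound involves only the Dirichlet energy of the extension, not the geometry of $\Gamma$. We use the first device at $s=0$. In analogy with the second, we apply Green's formula to the tangent $\tau$ itself: $M$ is a Douglas-type double integral built from $\tau$, while $I^L$ controls the Dirichlet energy of an extension of $\tau$.

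In Section 2 we show that both energies can be read from the spectrum of $A$.

\begin{theo}\label{T1}
Let $\Gamma$ be a Weil--Petersson curve and $s_1\ge s_2\ge\cdots$ the singular values of $A$. Then
$$I^L(\Gamma)=12\sum_k\log(1+s_k^2),\qquad M(\Gamma)-4=2\pi^2\sum_k s_k^2 .$$
\end{theo}

\noindent The second formula is not new for smooth curves. It is the cosine formula of Doyle and Schramm (see \cite{KuS}, and \cite{BB} for the M\"obius geometry of the kernel of $A$). The first is deduced from Johansson's strong Szeg\H o theorem \cite{Joh} by a Gram determinant computation, similar to the one made for area measure in \cite{JV}. It may be viewed as a case of the boson--fermion correspondence.

In Section 3 we cut $A$ into pieces indexed by dyadic squares, and in Section 4 we estimate the pieces by area integrals. This gives the following.

\begin{theo}\label{T2}
There is an absolute constant $C$ such that, for every bounded Jordan curve,
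$$\frac{\pi^2}6\,I^L(\Gamma)\le M(\Gamma)-4\le C\,I^L(\Gamma)\log\big(e+I^L(\Gamma)\big).$$
Among Weil--Petersson curves, equality holds on the left only for circles.
\end{theo}

\begin{theo}\label{T3}
There is an absolute constant $C$ such that, for every Weil--Petersson curve,
$\|T\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C(1+I^L(\Gamma))^{1/2}$.
\end{theo}

\noindent In Section 5 we combine Theorem \ref{T1} with the traveling salesman theorem to complete the proof of

\begin{theo}\label{T4}
There is an absolute constant $C$ such that, for every bounded Jordan curve,
$$C^{-1}(1+S(\Gamma))\le 1+I^L(\Gamma)\le C(1+S(\Gamma)).$$
\end{theo}

\noindent In Section 6 we show that the constant $\pi^2/6$ and the logarithm in Theorem \ref{T2}, as well as the order of growth in Theorem \ref{T3}, cannot be improved. We know of no earlier comparison of these quantities that is uniform over all curves.

\medskip
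\noindent\textbf{Conventions:} By Bishop's theorem we may assume that $\Gamma$ is a Weil--Petersson curve. It is positively oriented, and $\sigma(E)$ is the length of $\Gamma\cap E$. The constants implied by $\lesssim$ and $\approx$ are absolute. We write $D(z,r)$ for an open disk, $\mathbb T$ for the unit circle, and $\|\cdot\|_{HS}$, $\|\cdot\|_{tr}$ for the Hilbert--Schmidt and trace norms.

\section{The Cauchy integral on Weil--Petersson curves}

Since $\Gamma$ is chord-arc, David's theorem \cite{Da} and Plemelj's formula show that $P=T+\frac12$ is a bounded projection of $L^2(\Gamma,d\sigma)$. Its range is the Hardy space $E^2(\Omega_i)$, and its kernel consists of the functions of $E^2(\Omega_e)$ that vanish at $\infty$. The operator $A=P-P^*$ has the kernel
$$A(z,\zeta)=\frac1{2\pi i}\Big(\frac{\tau(\zeta)}{\zeta-z}-\frac{\overline{\tau(z)}}{\bar\zeta-\bar z}\Big),$$
and therefore
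\begin{equation}\label{ker}
2\pi^2|A(z,\zeta)|^2=\frac1{2|z-\zeta|^2}\Big|\tau(z)\tau(\zeta)-\frac{(z-\zeta)^2}{|z-\zeta|^2}\Big|^2=\frac1{|z-\zeta|^2}-\Re\frac{\tau(z)\tau(\zeta)}{(z-\zeta)^2}.
\end{equation}

\subsection{The M\"obius energy}

We need the cosine formula without smoothness assumptions, so we include a proof.

\begin{prop}\label{cos}
The operator $A$ is Hilbert--Schmidt and $M(\Gamma)-4=2\pi^2\|A\|_{HS}^2$.
\end{prop}

\begin{proof}
Let $z(s)$, $s\in\mathbb R/L\mathbb Z$, be the arc-length parametrization, and write $\tau=z'$. For small $\varepsilon>0$ set
$$m(s)=\frac{z(s+\varepsilon)-z(s)}\varepsilon,\qquad V(s)=\int_0^\varepsilon\Big(\frac{2t}\varepsilon-1\Big)\tau(s+t)\,dt .$$
Then $V'(s)=\tau(s)+\tau(s+\varepsilon)-2m(s)$. Integrating first in $t$, and then by parts in $s$, we get
$$\iint_{|s-t|>\varepsilon}\frac{\tau(s)\tau(t)}{(z(s)-z(t))^2}\,dsdt=\int\frac{\tau(s)+\tau(s+\varepsilon)}{\varepsilon m(s)}\,ds=\frac{2L}\varepsilon+\frac1\varepsilon\int\frac{Vm'}{m^2}\,ds .$$
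Let $\omega(\varepsilon)=\sup_{0<t\le\varepsilon}\|\tau(\cdot+t)-\tau\|_2$. We have $\|V\|_2\le\varepsilon\omega(\varepsilon)$ and $\|m'\|_2\le\omega(\varepsilon)/\varepsilon$. Moreover $|m|$ is bounded below by the chord-arc property, and $\omega(\varepsilon)^2=o(\varepsilon)$ because $\tau\in H^{1/2}$. So the last term tends to $0$ with $\varepsilon$.

On the other hand, the integral of $\ell^{-2}$ over the same region is $2L/\varepsilon-4$. The result follows from \eqref{ker} by monotone convergence.
\end{proof}

\subsection{The Loewner energy}

After a similarity we may assume that $\psi(w)=w+b_0+b_1w^{-1}+\cdots$. The Grunsky matrix is $G=(\sqrt{kl}\,a_{kl})_{k,l\ge1}$, where
$$\log\frac{\psi(v)-\psi(w)}{v-w}=-\sum_{k,l\ge1}a_{kl}v^{-k}w^{-l}.$$
We use two known results. First, for a Weil--Petersson curve, $G$ is Hilbert--Schmidt, $\|G\|<1$, and (\cite{TT}, \cite{Wa})
\begin{equation}\label{gru}
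I^L(\Gamma)=-12\log\det(1-G^*G).
\end{equation}
Second, let $\Delta_n$ be the Gram determinant of $1,z,\dots,z^{n-1}$ in $L^2(\Gamma,d\sigma/2\pi)$. Johansson \cite{Joh} proved that for sufficiently smooth curves of capacity $1$, in particular for analytic ones,
\begin{equation}\label{joh}
\lim_{n\to\infty}\Delta_n=\det(1-G^*G)^{-1/2}.
\end{equation}

The map $Uf=(f\circ\psi)(\psi')^{1/2}$ is unitary from $L^2(\Gamma,d\sigma/2\pi)$ onto $L^2(\mathbb T)=\mathcal H_+\oplus\mathcal H_-$. Here $\mathcal H_+$ is spanned by the $w^k$ and $\mathcal H_-$ by the $w^{-j-1}$, with $j,k\ge0$. It sends $\ker P$ onto $\mathcal H_-$. Since $P$ is a projection, there is an operator $H:\mathcal H_+\to\mathcal H_-$ such that
\begin{equation}\label{block}
UPU^{-1}=\begin{pmatrix}1&0\\H&0\end{pmatrix},\qquad UAU^{-1}=\begin{pmatrix}0&-H^*\\H&0\end{pmatrix}.
\end{equation}
Thus the nonzero singular values of $A$ are those of $H$, each taken twice. Also $\|P\|^2=1+\|A\|^2$.

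\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{cos} and \eqref{block}, it remains to show that
\begin{equation}\label{det}
\det(1+H^*H)=\exp\big(I^L(\Gamma)/24\big).
\end{equation}
Let $p_k$ be the polynomial part at $\infty$ of $(\psi^{-1})^k((\psi^{-1})')^{1/2}$. It is monic of degree $k$, and
\begin{equation}\label{fab}
p_k(\psi(w))\psi'(w)^{1/2}=w^k+\sum_{j\ge0}h_{jk}w^{-j-1},\qquad |w|>1 .
\end{equation}
Since $Pp_k=p_k$ and $Up_k-w^k\in\mathcal H_-$, the matrix of $H$ is $(h_{jk})$. Replacing the monomials by the $p_k$ does not change $\Delta_n$. Hence
$$\Delta_n=\det\big(\delta_{kl}+\langle Hw^k,Hw^l\rangle\big)_{0\le k,l<n}\longrightarrow\det(1+H^*H),$$
because $H$ is Hilbert--Schmidt. With \eqref{gru} and \eqref{joh}, this proves \eqref{det} for analytic curves.

In general, consider for $t>1$ the analytic curve whose exterior map is $\psi(tw)/t$. Its polynomials are $t^{-k}p_k(tz)$. By \eqref{fab} and the definition of $G$, its two matrices are $(t^{-j-k-1}h_{jk})$ and $(t^{-k-l}G_{kl})$. As $t\to1$ they converge to $H$ and $G$ in Hilbert--Schmidt norm. We may therefore pass to the limit in \eqref{det}.
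\end{proof}

\begin{rem}\label{approx}
\upshape The proof shows that $I^L$, $M$ and $\|A\|$ for the analytic curves $\Gamma_t=\psi(t\mathbb T)$ converge to their values for $\Gamma$ as $t\to1$. Since $\Gamma_t\to\Gamma$ uniformly, we also have $\beta_\Gamma(Q)\le\liminf\beta_{\Gamma_t}(Q)$, so that $S(\Gamma)\le\liminf S(\Gamma_t)$.
\end{rem}

Since $\log(1+x)<x$ for $x>0$, Theorem \ref{T1} gives the left inequality of Theorem \ref{T2}. Equality forces $A=0$, hence $I^L=0$, and $\Gamma$ is then a circle. Since $\sum s_k^2\le\prod(1+s_k^2)-1$, we also obtain
\begin{equation}\label{small}
M(\Gamma)-4\le2\pi^2\big(e^{I^L(\Gamma)/12}-1\big).
\end{equation}
This is the right inequality of Theorem \ref{T2} when $I^L\le1$.

\section{The Kerzman--Stein operator on dyadic squares}

For a dyadic square $Q$ with center $z_Q$ and side $r=r_Q$, put
$$D_Q=D(z_Q,3r),\qquad B_Q=D(z_Q,20r),\qquad\delta_Q=\sigma(D_Q)/r,$$
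$$e_Q=\iint_{z,\zeta\in\Gamma\cap D_Q,\ |z-\zeta|\ge r/4}|A(z,\zeta)|^2\,d\sigma(z)d\sigma(\zeta).$$
Since $|A(z,\zeta)|\le1/(\pi|z-\zeta|)$, we always have
\begin{equation}\label{crude}
e_Q\lesssim\delta_Q^2 .
\end{equation}

Let $\mathcal D$ be the family of squares for which $D_Q$ meets $\Gamma$. Only these contribute to the sums below. We call $Q\in\mathcal D$ \emph{fine} if $40r_Q<\diam\Gamma$, and \emph{coarse} otherwise. There are boundedly many coarse squares of each size. They satisfy $\beta_\Gamma(Q)\lesssim\diam\Gamma/r_Q$, and $e_Q=0$ once $r_Q>4\diam\Gamma$.

If $Q$ is fine, every component of $\Gamma\cap B_Q$ is an arc with two distinct endpoints on $\partial B_Q$. A component that meets $D_Q$ has length at least $34r_Q$. We say that a fine square is \emph{simple} if only one component $\gamma_Q$ meets $D_Q$. If $p,p'$ are its initial and final points, we then set
$$x_Q=\big(\sigma(\gamma_Q)-|p'-p|\big)/r_Q .$$

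\begin{lem}\label{simple}
If $Q$ is simple and $x_Q\le1$, then $e_Q+\beta_\Gamma(Q)^2\lesssim x_Q$.
\end{lem}

\begin{proof}
Let $c=(p'-p)/|p'-p|$. We have $\sigma(\gamma_Q)\le41r$ and
$$\int_{\gamma_Q}|\tau-c|^2d\sigma=2\sigma(\gamma_Q)-2\Re\bar c(p'-p)=2rx_Q .$$
Suppose that $z$ precedes $\zeta$ on $\gamma_Q$, and let $l$ be the length of the arc between them. By Cauchy--Schwarz, $|\zeta-z-cl|\lesssim rx_Q^{1/2}$. As $3Q\subset D_Q$, this gives the bound on $\beta_\Gamma(Q)$.

If moreover $|z-\zeta|\ge r/4$, the unit vector $(\zeta-z)/|\zeta-z|$ is within $Cx_Q^{1/2}$ of $c$. By \eqref{ker},
$$|A(z,\zeta)|^2\lesssim r^{-2}\big(|\tau(z)-c|^2+|\tau(\zeta)-c|^2+x_Q\big),$$
and it remains to integrate.
\end{proof}

Fix a smooth $\eta\ge0$, supported in $[-1,1]^2$, whose integer translates sum to $1$. Fix a smooth $\rho\ge0$, supported in $\{1/4\le|h|\le1\}$, with $\sum_k\rho(2^kh)=1$ for $h\ne0$. The functions
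$$\chi_Q(z,\zeta)=\eta\Big(\frac{z-z_Q}{r_Q}\Big)\rho\Big(\frac{z-\zeta}{r_Q}\Big)$$
form a partition of unity off the diagonal, and $\chi_Q$ is supported in $D_Q\times D_Q$. Let $A_Q$ be the operator with kernel $\chi_Q(z,\zeta)A(z,\zeta)$. Then $A=\sum_QA_Q$.

\begin{lem}\label{pieces}
For every family $\mathcal F$ of dyadic squares,
$$\Big\|\sum_{Q\in\mathcal F}A_Q\Big\|_{HS}^2\le\sum_{Q\in\mathcal F}e_Q,\qquad\Big\|\sum_{Q\in\mathcal F}A_Q\Big\|_{tr}\lesssim\sum_{Q\in\mathcal F}\delta_Q .$$
\end{lem}

\begin{proof}
The first bound holds because $(\sum_{\mathcal F}\chi_Q)^2\le\sum_{\mathcal F}\chi_Q$.

For the second, note that $\chi_Q(z,\zeta)/(\zeta-z)$ is $r_Q^{-1}$ times a translate and dilate of one fixed function in $C_c^\infty(\mathbb C^2)$. By Fourier inversion, on $D_Q\times D_Q$ it is an integral of kernels $r_Q^{-1}u(z)v(\zeta)$, with $|u|=|v|=\mathbf 1_{D_Q}$, against a complex measure of bounded total variation. Each of these kernels has trace norm $\delta_Q$ on $L^2(\Gamma)$. The same holds for the conjugate kernel, and multiplication by $\tau$ is unitary.
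\end{proof}

\section{M\"obius versus Loewner}

In this section we prove the upper bounds of Theorems \ref{T2} and \ref{T3}, and the inequality $S\lesssim1+I^L$. By Remark \ref{approx} we may assume that $\Gamma$ is analytic. We write $\Lambda=1+I^L(\Gamma)$.

\subsection{Extension of the tangent}

For curves through $\infty$, Viklund and Wang \cite{VW} showed that $\pi I^L$ is the Dirichlet energy of the harmonic extension of $\arg\tau$. We need a substitute for closed curves.

\begin{prop}\label{ext}
The unit tangent extends to a Lipschitz function $\tau$ on $\mathbb C$ with $|\tau|\le1$ and $\iint_{\mathbb C}|\nabla\tau|^2dxdy\lesssim\Lambda$.
\end{prop}

\begin{proof}
The statement is invariant under similarities, so we normalize $\psi$ as in Section 2. Choose $\varphi(0)$ to be the center of a largest disk contained in $\Omega_i$, and let $d$ be its radius. Define
$$\tau(\varphi(w))=iw\frac{\varphi'(w)}{|\varphi'(w)|}\quad(|w|\le1),\qquad\tau(\psi(w))=\frac i{\bar w}\frac{\psi'(w)}{|\psi'(w)|}\quad(|w|\ge1).$$
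Both formulas give the unit tangent on $\Gamma$. By conformal invariance of the Dirichlet integral and \eqref{IL},
$$\iint_{\mathbb C}|\nabla\tau|^2dxdy\lesssim1+\iint_{\mathbb D_i}\Big|\frac{\varphi''}{\varphi'}\Big|^2dxdy+\iint_{\mathbb D_e}\Big|\frac{\psi''}{\psi'}\Big|^2dxdy=1+\pi I^L-4\pi\log|\varphi'(0)| .$$
The Schwarz lemma gives $|\varphi'(0)|\ge d$, so it suffices to bound $d$ from below.

Since $a_{k1}=b_k$, the area theorem and \eqref{gru} give
$$|\Omega_i|=\pi\Big(1-\sum k|b_k|^2\Big)\ge\pi(1-\|G\|^2)\ge\pi e^{-I^L/12}.$$
By \eqref{fab} with $k=0$ and \eqref{det},
$$\sigma(\Gamma)\le2\pi(1+\|H\|^2)\le2\pi e^{I^L/24}.$$
Finally, $\Gamma$ is covered by $\lesssim\sigma(\Gamma)/d$ disks of radius $d$, and their doubles cover $\Omega_i$. Hence $|\Omega_i|\lesssim d\,\sigma(\Gamma)$, and $d\gtrsim e^{-I^L/8}$.
\end{proof}

\subsection{From the curve to the plane}

Put $F=|\nabla\tau|$. On $\Gamma$ we have $d\sigma=\bar\tau\,dz$. Hence, for every Lipschitz function $u\ge0$ with compact support, Green's formula gives
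\begin{equation}\label{green}
\int_\Gamma u\,d\sigma=2i\iint_{\Omega_i}\bar\partial(u\bar\tau)\,dxdy\lesssim\iint_{\mathbb C}\big(|\nabla u|+uF\big)dxdy .
\end{equation}
The constant here does not involve the geometry of $\Gamma$. For a dyadic square $Q$, let
$$m_Q=r_Q\Big(\frac1{|2B_Q|}\iint_{2B_Q}F^{4/3}dxdy\Big)^{3/4},$$
where $2B_Q=D(z_Q,40r_Q)$.

\begin{lem}\label{local}
There is an absolute constant $\varepsilon_0\in(0,1)$ such that:
\begin{enumerate}
\item[\rm(1)] $\sigma(B_Q)\lesssim r_Q(1+m_Q)$ for every $Q$;
\item[\rm(2)] if $Q$ is fine and $m_Q\le\varepsilon_0$, then $e_Q+\beta_\Gamma(Q)^2\lesssim m_Q^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $z_Q=0$ and $r_Q=1$. Let $\chi$ be a cutoff equal to $1$ on $B_Q$ and supported in $2B_Q$. Taking $u=\chi$ in \eqref{green} gives (1).

Let $c_0$ be the mean of $\tau$ over $2B_Q$, and take $u=\chi|\tau-c_0|^2$. Since $|\tau-c_0|\le2$,
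$$|\nabla u|+uF\lesssim|\tau-c_0|^2+|\tau-c_0|F\quad\text{on }2B_Q .$$
The Sobolev--Poincar\'e inequality gives $\|\tau-c_0\|_{L^4(2B_Q)}\lesssim m_Q$. By H\"older's inequality, the integral of the right side is therefore $\lesssim m_Q^2$. If $c$ is a unit vector nearest to $c_0$, then $|\tau-c|\le2|\tau-c_0|$ on $\Gamma$. After a rotation $c=1$, and we obtain
\begin{equation}\label{tilt}
\int_{\Gamma\cap B_Q}|\tau-1|^2d\sigma\lesssim m_Q^2 .
\end{equation}

Now let $Q$ be fine, with $m_Q\le\varepsilon_0$. By (1) and \eqref{tilt}, if $\varepsilon_0$ is small, every subarc of $\Gamma\cap B_Q$ of length $l$, running from $z$ to $\zeta$, satisfies $|\zeta-z-l|\le1/10$. So a component of $\Gamma\cap B_Q$ that meets $D_Q$ stays in the strip $|\Im z|<4$. It starts in $\Re z\le-19$ and ends in $\Re z\ge19$. In particular it meets every vertical segment $J_x=\{x+iy:|y|<4\}$ with $|x|<1$.

Suppose that there are two such components. For all but finitely many $x\in(-1,1)$, the segment $J_x$ then meets $\Gamma$ transversally, in a finite set of at least two points. Since $\Omega_i$ lies to the left of $\Gamma$, the sign of $\Re\tau$ alternates at consecutive points. Thus $J_x$ contains a point of $\Gamma$ with $\Re\tau<0$, and there $|\tau-1|>1$. The set of these points has length at least $2$, which contradicts \eqref{tilt} for small $\varepsilon_0$.

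Hence $Q$ is simple. Moreover
$$x_Q\le\sigma(\gamma_Q)-\Re(p'-p)=\frac12\int_{\gamma_Q}|\tau-1|^2d\sigma\lesssim m_Q^2 .$$
For small $\varepsilon_0$ we have $x_Q\le1$, and Lemma \ref{simple} applies.
\end{proof}

Let $\mathcal G$ be the family of fine squares with $m_Q\le\varepsilon_0$. The first estimate below is of the kind used in Cwikel--Lieb--Rozenblum inequalities, and the second is a Carleson embedding.

\begin{lem}\label{count}
We have $\#\{Q:m_Q>\lambda\}\lesssim\Lambda/\lambda^2$ for every $\lambda>0$, and $\sum_{Q\in\mathcal G}m_Q^2\lesssim\Lambda$.
\end{lem}

\begin{proof}
Let $F^*$ be the $3/4$ power of the uncentered maximal function of $F^{4/3}$. The maximal theorem in $L^{3/2}$ and Proposition \ref{ext} give $\|F^*\|_2^2\lesssim\Lambda$. Also $m_Q\le r_Q\inf_QF^*$. Hence
$$\#\{Q:m_Q>\lambda\}\le\iint_{\mathbb C}\ \sum_{Q\ni z,\ r_Q>\lambda/F^*(z)}r_Q^{-2}\ dxdy\lesssim\lambda^{-2}\|F^*\|_2^2 .$$

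Next let $R\in\mathcal G$ and $k\ge1$. Consider the squares $Q\in\mathcal G$ of side $2^{-k}r_R$ contained in $R$. Their disks $B_Q$ lie in $B_R$, have bounded overlap, and satisfy $\sigma(B_Q)\ge r_Q$. By Lemma \ref{local}(1), $\sigma(B_R)\lesssim r_R$, so there are $\lesssim2^k$ such squares. It follows that
$$\sum_{Q\in\mathcal G,\ Q\subset R}|Q|\lesssim|R| .$$
Apply this to the maximal squares of $\mathcal G$ contained in $\{F^*>t\}$. We get
$$\sum_{Q\in\mathcal G}m_Q^2\le\int_0^\infty2t\sum_{Q\in\mathcal G,\ \inf_QF^*>t}|Q|\ dt\lesssim\int_0^\infty t\,|\{F^*>t\}|\,dt\lesssim\Lambda .\qedhere$$
\end{proof}

\subsection{The upper bounds}

By Lemma \ref{count}, at most $C\Lambda$ fine squares lie outside $\mathcal G$. Each of them has $\beta_\Gamma(Q)\lesssim1$, and the coarse squares contribute $O(1)$ to $S$. With Lemmas \ref{local}(2) and \ref{count}, this gives
\begin{equation}\label{Sup}
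S(\Gamma)\lesssim\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Section 2, it remains to show that $\|A\|_{HS}^2\lesssim\Lambda\log(e+\Lambda)$. By Lemma \ref{pieces} it suffices to bound $\sum e_Q$.

The squares of $\mathcal G$ contribute $\lesssim\Lambda$. The coarse squares with $m_Q\le\varepsilon_0$ contribute $O(1)$, by \eqref{crude} and Lemma \ref{local}(1). The same two estimates give $e_Q\lesssim m_Q^2$ when $m_Q>\varepsilon_0$. By Lemma \ref{count}, the squares with $2^j<m_Q\le2^{j+1}$ contribute $\lesssim\Lambda$ for each $j$, and there are none once $2^j>C\Lambda^{1/2}$. Thus only $\lesssim\log(e+\Lambda)$ values of $j$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{block} it suffices to show that $\|A\|\lesssim\Lambda^{1/2}$. By Lemma \ref{local}(1) there is an absolute integer $j_0$ such that $\delta_Q>2^{j_0}$ implies $m_Q\gtrsim\delta_Q$.

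Consider first the squares with $\delta_Q\le2^{j_0}$. Those in $\mathcal G$ have $\sum e_Q\lesssim\Lambda$. Among the others, at most $C\Lambda$ have $e_Q\neq0$, and each has $e_Q\lesssim1$ by \eqref{crude}. So the sum of the corresponding $A_Q$ has Hilbert--Schmidt norm $\lesssim\Lambda^{1/2}$.

For $j\ge j_0$, let $\mathcal F_j=\{Q:2^j<\delta_Q\le2^{j+1}\}$. By Lemma \ref{count} its cardinality is $N_j\lesssim4^{-j}\Lambda$. Put $u_Q=\sigma(D_Q)^{-1/2}\mathbf 1_{D_Q}$. The kernel of $\sum_{Q\in\mathcal F_j}A_Q$ is bounded in modulus by $C2^j\sum_{\mathcal F_j}u_Q(z)u_Q(\zeta)$. Hence this operator has norm at most $C2^j\|g\|$, where $g$ is the Gram matrix
$$g_{QR}=\frac{\sigma(D_Q\cap D_R)}{\sigma(D_Q)^{1/2}\sigma(D_R)^{1/2}},\qquad Q,R\in\mathcal F_j .$$

We apply Schur's test with the weights $r_Q^{1/4}$. Recall that $\sigma(D_Q)\approx2^jr_Q$ on $\mathcal F_j$. Fix $R\in\mathcal F_j$ and $k\ge0$.
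\begin{itemize}
\item Among the squares of side $2^kr_R$, boundedly many have $g_{QR}\ne0$, and for these $g_{QR}\lesssim2^{-k/2}$.
\item For the squares of side $2^{-k}r_R$, we again have $g_{QR}\lesssim2^{-k/2}$. Their disks $D_Q$ have bounded overlap, so also $\sum g_{QR}\lesssim2^{k/2}$.
\end{itemize}
Therefore, when $\mathcal F_j$ is not empty,
$$\sum_{Q\in\mathcal F_j}g_{QR}\Big(\frac{r_Q}{r_R}\Big)^{1/4}\lesssim\sum_{k\ge0}\Big(2^{-k/4}+\min\big(N_j2^{-3k/4},2^{k/4}\big)\Big)\lesssim N_j^{1/4}.$$
So $\|\sum_{\mathcal F_j}A_Q\|\lesssim2^jN_j^{1/4}\lesssim2^{j/2}\Lambda^{1/4}$. Only indices with $2^j\lesssim\Lambda^{1/2}$ occur, and summing over them gives $C\Lambda^{1/2}$.
\end{proof}

\section{Loewner versus Jones}

We return to a general Weil--Petersson curve. We need two forms of the traveling salesman theorem. The first is Jones's theorem \cite{Jo}, in the form recorded in the introduction of \cite{Bi2}: for each $\delta>0$, every compact set $E\subset\mathbb C$ lies in a connected set of length at most
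\begin{equation}\label{jones}
(1+\delta)\diam E+C(\delta)\sum_R\beta_E(R)^2r_R .
\end{equation}
The second is due to Bishop \cite{Bi2}: a Jordan arc $\gamma$ with endpoints $p,p'$ satisfies
\begin{equation}\label{bishop}
\operatorname{length}(\gamma)-|p-p'|\lesssim\sum_R\beta_\gamma(R)^2r_R .
\end{equation}
Both sums run over all dyadic squares.

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{Sup}, it remains to show that $I^L\lesssim1+S$. For $Q\in\mathcal D$ set
$$E_Q=\Gamma\cap\overline{B_Q},\qquad y_Q=r_Q^{-1}\sum_R\beta_{E_Q}(R)^2r_R .$$
We claim that
\begin{equation}\label{ysum}
\sum_{Q\in\mathcal D}y_Q\lesssim S(\Gamma).
\end{equation}
Let $R_Q$ be the dyadic square of side $64r_Q$ containing $Q$, so that $E_Q\subset3R_Q$. If $r_R>64r_Q$, then $\beta_{E_Q}(R)\lesssim\beta_\Gamma(R_Q)r_Q/r_R$, and it vanishes for all but boundedly many $R$ of each size. These squares contribute $\lesssim\beta_\Gamma(R_Q)^2$ to $y_Q$, and hence $\lesssim S$ to the sum. For the other squares we use $\beta_{E_Q}(R)\le\beta_\Gamma(R)$. Given $R$, there are boundedly many $Q$ of each size $r_Q\ge r_R/64$ such that $3R$ meets $E_Q$. The sum of $r_R/r_Q$ over all of them is bounded. This proves \eqref{ysum}.

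By \eqref{jones} with $\delta=1/2$,
\begin{equation}\label{len}
\sigma(B_Q)\le(60+Cy_Q)\,r_Q .
\end{equation}
Let $\mathcal F$ be the family of fine squares with $y_Q\le\varepsilon_1$, where $\varepsilon_1$ is a small absolute constant. Two components of $\Gamma\cap B_Q$ meeting $D_Q$ would have total length at least $68r_Q$. By \eqref{len}, every $Q\in\mathcal F$ is therefore simple. Applying \eqref{bishop} to the closure of $\gamma_Q$ gives $x_Q\lesssim y_Q$, and so $e_Q\lesssim y_Q$ by Lemma \ref{simple}.

For the fine squares outside $\mathcal F$, \eqref{len} gives $\delta_Q\lesssim y_Q$. Only boundedly many coarse squares have $A_Q\ne0$, and for them $\delta_Q\lesssim1+y_Q$. Write $A=X+Y$ with $X=\sum_{Q\in\mathcal F}A_Q$. Lemma \ref{pieces} and \eqref{ysum} give
$$\|X\|_{HS}^2\lesssim S,\qquad\|Y\|_{tr}\lesssim1+S .$$
Finally, $s_{2k}(A)\le s_{2k-1}(A)\le s_k(X)+s_k(Y)$, and $\log(1+(a+b)^2)\le2a^2+2b$ for $a,b\ge0$. By Theorem \ref{T1},
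$$I^L(\Gamma)\lesssim\|X\|_{HS}^2+\|Y\|_{tr}\lesssim1+S(\Gamma).\qedhere$$
\end{proof}

\section{Sharpness}

We start with curves close to a circle. For the ellipse with $\psi(w)=w+q/w$, $0<q<1$, the matrix $G$ is diagonal with entries $q^k$. By \eqref{gru}, $I^L$ is positive and tends to $0$ with $q$. By \eqref{small} and the left inequality of Theorem \ref{T2}, $(M-4)/I^L\to\pi^2/6$. So this constant is the best possible.

For large energies we use curves that fill a square.

\begin{prop}
There are curves $\Gamma_N$ such that, for large $N$,
$$I^L(\Gamma_N)\approx N^2,\qquad M(\Gamma_N)\approx N^2\log N,\qquad\|T\|_{L^2(\Gamma_N)\to L^2(\Gamma_N)}\approx N .$$
\end{prop}

\begin{proof}
Take the segments $L_k=[ik,N+ik]$, $0\le k\le2N-1$. Join $L_k$ to $L_{k+1}$ by a half-circle of diameter $1$, on the right if $k$ is even and on the left if $k$ is odd. Prolong $L_0$ and $L_{2N-1}$ to the left as far as $\Re z=-2$, and join their ends by a half-circle lying in $\Re z\le-2$.

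The resulting curve $\Gamma_N$ has diameter $\approx N$, length $\approx N^2$ and curvature at most $2$. Two of its points at distance less than $1/2$ are joined by a subarc of length at most $1$. Thus for $r\le1/10$ there are $\lesssim N^2/r$ squares of side $r$ in $\mathcal D$, and each has $\beta_{\Gamma_N}(Q)\lesssim r$. The larger squares contribute $\lesssim N^2$ to $S$. So $S(\Gamma_N)\lesssim N^2$, and $I^L(\Gamma_N)\lesssim N^2$ by Theorem \ref{T4}.

On the segments of even index we have $\tau=1$. For $z,\zeta$ on these segments,
$$A(z,\zeta)=-\frac1\pi\,\frac{\Im(\zeta-z)}{|\zeta-z|^2}.$$
Two such segments at distance $j\le N$ contribute $\gtrsim N/j$ to $\|A\|_{HS}^2$. For each even $j$ with $2\le j\le N$ there are at least $N/2$ such pairs. Hence $M(\Gamma_N)\gtrsim N^2\log N$.

Let $f$ and $g$ be the indicator functions of the unions of the even segments with $k\ge4N/3$ and with $k\le2N/3$, respectively. Between their supports, $A(z,\zeta)$ has constant sign and modulus $\gtrsim1/N$. So $|\langle Af,g\rangle|\gtrsim N^3$, while $\|f\|_2\|g\|_2\approx N^2$. It follows that $2\|T\|\ge\|A\|\gtrsim N$.

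The remaining inequalities follow from Theorems \ref{T2} and \ref{T3}.
\end{proof}

\begin{rem}
\upshape The logarithm is not always present. Let $\Gamma$ bound the $1$-neighborhood of a segment of length $N^2$. Then $|A(z,\zeta)|\lesssim\min(1,|z-\zeta|^{-1})$ and $\sigma(D(z,r))\lesssim r$, so $M\lesssim N^2$. On the other hand $S\gtrsim N^2$. By Theorems \ref{T2} and \ref{T4}, $I^L\approx M\approx N^2$. Comparing with $\Gamma_N$, we see that two curves with comparable Loewner energies can have M\"obius energies whose ratio is arbitrarily large.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} Barrett, D.E., Bolt, M.: Cauchy integrals and M\"obius geometry of curves. \emph{Asian J. Math.} 11, 47--53 (2007)

\bibitem{Bi0} Bishop, C.J.: Weil--Petersson curves, conformal energies, $\beta$-numbers, and minimal surfaces. Preprint (2020)

\bibitem{Bi2} Bishop, C.J.: The traveling salesman theorem for Jordan curves. \emph{Adv. Math.} 404, 108443 (2022)

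\bibitem{Bi1} Bishop, C.J.: Weil--Petersson curves, $\beta$-numbers, and minimal surfaces. \emph{Ann. of Math.} 202 (2025)

\bibitem{Bl} Blatt, S.: Boundedness and regularizing effects of O'Hara's knot energies. \emph{J. Knot Theory Ramifications} 21, 1250010 (2012)

\bibitem{Da} David, G.: Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe. \emph{Ann. Sci. \'Ecole Norm. Sup.} 17, 157--189 (1984)

\bibitem{FHW} Freedman, M.H., He, Z.-X., Wang, Z.: M\"obius energy of knots and unknots. \emph{Ann. of Math.} 139, 1--50 (1994)

\bibitem{Joh} Johansson, K.: Strong Szeg\H o theorem on a Jordan curve. In: \emph{Toeplitz Operators and Random Matrices}, Oper. Theory Adv. Appl. 289. Birkh\"auser, Cham (2022)

\bibitem{JV} Johansson, K., Viklund, F.: Coulomb gas and the Grunsky operator on a Jordan domain with corners. arXiv:2309.00308

\bibitem{Jo} Jones, P.W.: Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.} 102, 1--15 (1990)

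\bibitem{KS} Kerzman, N., Stein, E.M.: The Cauchy kernel, the Szeg\H o kernel, and the Riemann mapping function. \emph{Math. Ann.} 236, 85--93 (1978)

\bibitem{KuS} Kusner, R.B., Sullivan, J.M.: M\"obius energies for knots and links, surfaces and submanifolds. In: \emph{Geometric Topology (Athens, GA, 1993)}. Amer. Math. Soc., Providence (1997)

\bibitem{OH} O'Hara, J.: Energy of a knot. \emph{Topology} 30, 241--247 (1991)

\bibitem{RW} Rohde, S., Wang, Y.: The Loewner energy of loops and regularity of driving functions. \emph{Int. Math. Res. Not.} 2021(10) (2021)

\bibitem{TT} Takhtajan, L.A., Teo, L.-P.: Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.} 183(861) (2006)

\bibitem{VW} Viklund, F., Wang, Y.: Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. \emph{Geom. Funct. Anal.} 30, 289--321 (2020)

\bibitem{Wa} Wang, Y.: Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218, 573--621 (2019)

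\bibitem{WZ} Wei, H., Zinsmeister, M.: Cauchy integral, fractional Sobolev spaces and chord-arc curves. arXiv:2506.04564

\end{thebibliography}

\end{document}
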